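\documentclass{amsproc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{prop}{Proposition}
 \newtheorem{lem}{Lemma}
 \newtheorem{cor}{Corollary}
\theoremstyle{definition}
 \newtheorem{dfn}{Definition}
 \newtheorem{rem}{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\pD}[1]{{}^pD^{\geq #1}}
\DeclareMathOperator{\Spec}{Spec}

\title[Affine ramification strata]{Affine ramification strata over homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification (2020): 14E22, 14M17, 14F35}

\begin{document}
\begin{abstract}
For a normal branched covering of a rational homogeneous space of Picard number one, in any characteristic, we prove that the loci of constant local degree are affine, except for the locus of total ramification. A more general statement gives the sharp Gaffney--Lazarsfeld theorem for arbitrary Picard number and a Barth--Larsen theorem for singular coverings.
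\end{abstract}
\maketitle

\section{Introduction}

Consider a finite surjective morphism $f:X\to Y$ of degree $d>1$ between $n$-dimensional irreducible projective varieties over an algebraically closed field $k$, where $Y$ is smooth. Following Gaffney and Lazarsfeld \cite{GL80}, write $e_f(x)$ for the \emph{local degree} of $f$ at $x$, the number of sheets that meet there. The higher ramification loci
\[
R_\ell=R_\ell(f):=\{x\in X\mid e_f(x)>\ell\}
\]
form a chain $X=R_0\supset R_1\supset\dots\supset R_{d-1}$, which ends with the locus of total ramification.

Our main result is that, over a homogeneous space of Picard number one, the successive differences in this chain are affine.

\begin{thm}\label{thm1}
Suppose that $Y=G/P$ has Picard number one, where $P$ is a parabolic subgroup of a connected linear algebraic group $G$ over $k$.
\begin{enumerate}
\item If $X$ is normal, or more generally satisfies Serre's condition $S_2$, then
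\[
R_{\ell-1}\setminus R_\ell\ \text{ is affine for }\ 1\leq\ell\leq d-1.
\]
\item For arbitrary $X$, if $Z\subset X$ is a closed subvariety and $\ell\leq\min\{d-1,\dim Z\}$, then $Z\cap R_\ell$ is nonempty and has codimension at most $\ell$ in $Z$.
\end{enumerate}
\end{thm}

For $Z=X$, part (2) was proved by Gaffney and Lazarsfeld when $Y=\mathbb P^n$ \cite[Theorem 1]{GL80} and by Tu when $k=\mathbb C$ \cite[Theorem 1]{Tu13}. Debarre obtained an analogue for simple abelian varieties \cite[Theorem 7.1]{Deb95}. For smooth coverings of $\mathbb P^n_{\mathbb C}$, the case $\ell=1$ of part (1) follows from the ampleness of the ramification divisor, due to Ein \cite{Ein82}. We know of no earlier statement of (1) for all $\ell$, even on $\mathbb P^n$.

The restriction on the Picard number can be removed, and over $\mathbb C$ every projective homogeneous variety can be treated. Let $Y=A\times G/P$ with $A$ an abelian variety, and assume that $A=0$ unless $k=\mathbb C$. (Our proof does not cover abelian factors in positive characteristic.) One must now allow for coverings that come from a quotient of $Y$. They are accounted for by an integer $\kappa(f)\geq0$, given in Definition \ref{dfn2}. When $A=0$, it is the largest dimension of a fiber of a projection $G/P\to G/Q$ whose inverse image in $X$ is disconnected. Let $Y_m\subset Y$ be the set of points with exactly $m$ preimages.

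\begin{thm}\label{thm2}
Let $Y=A\times G/P$ be as above, suppose that $X$ satisfies $S_2$, and put $\kappa=\kappa(f)$.
\begin{enumerate}
\item Each of the strata $R_{\ell-1}\setminus R_\ell$ for $1\leq\ell\leq d-1$, and $Y_m$ for $2\leq m\leq d$, is affine over $Y$ and has a proper morphism to an affine scheme with fibers of dimension at most $\kappa$.
\item If $Z\subset X$ is a closed subvariety and $\ell\leq\min\{d-1,\dim Z-\kappa\}$, then $Z\cap R_\ell$ is nonempty and all its components have codimension at most $\ell$ in $Z$.
\end{enumerate}
\end{thm}

In particular $R_\ell\neq\emptyset$ for $\ell\leq\min\{d-1,n-\kappa\}$. This range is optimal for every $Y$, every $d$ and every possible value $\kappa<n$ (Remark \ref{sharp}).

The earlier proofs rest on connectedness: the Fulton--Hansen theorem in \cite{GL80}, and a theorem of Koll\'ar on general translates in \cite{Tu13}. Such arguments show that a stratum contains no complete curve, which is much weaker than affineness. We proceed differently. The open and closed subsets of the fibers of $f$ are parametrized by a scheme that is affine and \'etale over $Y$, and the strata of $X$ are finite over it. We then show that every affine \'etale $Y$-scheme is proper over an affine scheme, with homogeneous fibers. This is an algebraic counterpart of Hirschowitz's solution of the Levi problem on homogeneous spaces \cite{Hir75}.

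A second approach to these questions uses the associated vector bundle $E=(f_*\cO_X/\cO_Y)^*$, and here the closest work is that of Du and Fang \cite{DF26}. For \emph{smooth} complex coverings of $G/P$, they prove that $E$ is $\kappa_Y$-ample, where $\kappa_Y$ is the largest value of $\dim Q/P$ for parabolic subgroups $P\subset Q\subsetneq G$. This extends Lazarsfeld's theorem for $\mathbb P^n$ \cite{Laz80} and settles conjectures of Debarre and of Kim and Manivel \cite{KM99}. They deduce that $H^i(Y,\mathbb C)\cong H^i(X,\mathbb C)$ for $i\leq n+1-d-\kappa_Y$. Note that $\kappa(f)\leq\kappa_Y$. This approach is not available for singular $X$, because $E$ can fail to be nef even for a normal local complete intersection covering $\mathbb P^n$ (Remark \ref{notnef}).

Affine strata control the topology without any positivity of $E$. In Corollary \ref{lef} we obtain a Lefschetz theorem for $R_\ell\subset X$. In Corollary \ref{barth} we show that $\pi_1(X)\cong\pi_1(Y)$ whenever $X$ is normal and $d\leq n-\kappa$, so the Cohen--Macaulay hypothesis of \cite[Corollary 1]{Tu13} is unnecessary. We also show there that for a complex local complete intersection $X$,
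\[
\pi_i(X)\cong\pi_i(Y)\quad\text{for } i\leq n+1-d-\kappa,
\]
with a counterpart for \'etale cohomology in any characteristic. For smooth coverings of $\mathbb P^n$ the homotopy statement is due to Lazarsfeld; see \cite{FL81}.

\section{Preliminaries}

Varieties are integral, points are closed unless we say otherwise, and algebraic groups and locally closed subsets carry their reduced structure. From now on $Y=A\times G/P$ is as in Theorem \ref{thm2}. We may take $G$ semisimple and simply connected.

\begin{dfn}\label{dfn1}
For $x\in X$ and $y=f(x)$, the \emph{local degree} $e_f(x)$ is the rank of the henselization $\cO^h_{X,x}$ as a module over $\cO^h_{Y,y}$.
\end{dfn}

Over $\mathbb C$ this is the topological local degree. We have
\begin{equation}\label{eq:sum}
f_*\cO_X\otimes\cO^h_{Y,y}=\prod_{f(x)=y}\cO^h_{X,x},\qquad\text{so}\qquad\sum_{f(x)=y}e_f(x)=d.
\end{equation}
The sets $R_\ell$ are closed \cite{GL80}. If $\nu:\bar X\to X$ is the normalization, then $e_f(x)$ is the sum of the $e_{f\nu}(\bar x)$ over $\bar x\in\nu^{-1}(x)$. Hence $\nu(R_\ell(f\nu))\subset R_\ell(f)$.

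\begin{dfn}\label{dfn2}
A \emph{standard subvariety} of $Y$ is a fiber of a projection $Y\to A/A_0\times G/Q$, where $A_0\subset A$ is an abelian subvariety and $Q\supset P$ is parabolic, possibly equal to $G$. We let $\kappa(f)$ be the largest dimension of a standard subvariety $S$ having a connected finite \'etale cover $S'\to S$ with $X\times_YS'$ disconnected. If there is none, we put $\kappa(f)=0$.
\end{dfn}

If $A=0$, the standard subvarieties are flag varieties, so they are simply connected and $S'=S$. If moreover $Y$ has Picard number one, then $P$ is maximal and $S$ is a point or $Y$. Thus $\kappa(f)=0$ in that case.

\begin{dfn}
A $k$-scheme $W$ of finite type is \emph{$c$-semiaffine} if it has a proper morphism to an affine $k$-scheme of finite type with fibers of dimension at most $c$.
\end{dfn}

By Stein factorization one can then use the morphism $W\to\Spec\cO(W)$. Being $0$-semiaffine means being affine. The property passes to schemes finite over $W$. It also passes to the quotient of $W$ by a finite group, on taking invariants in $\cO(W)$.

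We need three results on global generation.

\begin{thm}\label{gen}\leavevmode
\begin{enumerate}
\item \textup{(Beilinson--Bernstein \cite{BB81})} In characteristic zero, a quasi-coherent $\mathcal D$-module on $G/P$ is globally generated as an $\cO$-module.
\item \textup{(Andersen, Haboush; see \cite[II.3.18--3.19]{Jan03})} In characteristic $p$, let $B$ be a Borel subgroup, let $L$ be the ample line bundle on $G/B$ with $L^2=\omega_{G/B}^{-1}$, and let $F$ be the $r$-th power Frobenius, $r=p^e$. Then $F_*L^{r-1}$ is a trivial vector bundle.
\item \textup{(Meng \cite[Theorem 1.1]{Men21})} Let $(W,\Delta)$ be a complex projective klt pair, $a:W\to A$ a morphism to an abelian variety, and $N\sim_{\mathbb Q}m(K_W+\Delta)$ a Cartier divisor, with $m\geq1$ rational. There is an isogeny $\varphi:A'\to A$ such that $\varphi^*a_*\cO_W(lN)$ is globally generated for all $l\geq1$.
\end{enumerate}
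\end{thm}

Part (1) is usually stated for generation over $\mathcal D$. The two forms are equivalent because $\mathcal D$ is generated by $\cO$ and the global vector fields.

For the corollaries we use the following conventions. If $k=\mathbb C$, we work in the classical topology with coefficients in any field $\Lambda$, and we allow stalks of infinite dimension and covering spaces of infinite degree. Otherwise we work in the \'etale topology, $\Lambda$ is a finite field of characteristic different from that of $k$, and covering spaces are finite \'etale covers. Let $K\in\pD{m}(W)$, for the middle perverse $t$-structure. We use these standard facts \cite[\S\S4.1--4.2]{BBD82}; for stalks of infinite dimension, see \cite[\S10.3]{KS90} and \cite[Chapter 6]{Sch03}.
\begin{enumerate}
\item[(P1)] If $W$ is affine, then $H^i_c(W,K)=0$ for $i<m$.
\item[(P2)] If $q:W\to V$ is proper with fibers of dimension at most $c$, then $Rq_*K\in\pD{m-c}$.
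\item[(P3)] If $W'\subset W$ is closed and $W\setminus W'\to W$ is an affine morphism, then $K|_{W'}\in\pD{m-1}$. Hence $K|_{W'}\in\pD{m-c}$ if $W'$ is locally defined by $c$ equations.
\item[(P4)] If $\iota$ is an open immersion, then $R\iota_*K\in\pD{m}$. If $K'\in\pD{m'}$, then $K\boxtimes K'\in\pD{m+m'}$.
\end{enumerate}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We first prove two propositions about \'etale schemes over $Y$. The theorems follow from them, and the topological corollaries come last.

\begin{prop}\label{levi}
Let $j:U\to Y$ be an affine \'etale morphism. Then $\cO(U)$ is a finitely generated $k$-algebra and $q:U\to V:=\Spec\cO(U)$ is proper. If $\Phi_0$ is an irreducible component of maximal dimension of a fiber of $q$, then $j(\Phi_0)$ is a standard subvariety and $\Phi_0\to j(\Phi_0)$ is finite \'etale.
\end{prop}

\begin{proof}
Put $M=j_*\cO_U$. Suppose that $M$ is globally generated. Then finitely many functions on $U$ generate $M$ as an $\cO_Y$-algebra, so $U$ is closed in some $Y\times\mathbb A^s$. Thus $U\to\mathbb A^s$ is proper, and Stein factorization gives the first assertion.

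\emph{Step 1. If $A=0$, then $M$ is globally generated.}
Pulling back to $G/B$ is faithfully flat and does not change global sections, so we may assume that $Y=G/B$. In characteristic zero, vector fields lift along $j$. Hence $M$ is a $\mathcal D$-module and Theorem \ref{gen}(1) applies.

In characteristic $p$ we use the idea of Haastert's proof that $G/B$ is $\mathcal D$-quasi-affine \cite[\S4.4]{Haa87}. With $L$ and $F$ as in Theorem \ref{gen}(2), we have $F^*M\cong M$ because $j$ is \'etale. The sheaf $M$ is the sum of the images of maps $\phi:L^{-m}\to M$ with $m\geq0$. Fix one and take $r>m$. By the projection formula,
\[
\operatorname{Hom}(L^{-m},F^*M)=H^0(Y,F_*L^m\otimes M)=\operatorname{Hom}((F_*L^m)^*,M).
\]
If $\psi$ corresponds to $\phi$, then $\phi$ factors through $F^*\psi$. So it suffices to show that $(F_*L^m)^*$ is globally generated. Duality for $F$ gives
\[
(F_*L^m)^*\cong F_*(L^{-m}\otimes\omega_Y^{1-r})=F_*(L^{r-1}\otimes L^{r-1-m}).
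\]
Since $L^{r-1-m}$ is globally generated and $F_*$ is exact, this is a quotient of a sum of copies of the trivial bundle $F_*L^{r-1}$.

\emph{Step 2. The first assertion for $k=\mathbb C$ and arbitrary $A$.}
We may assume that $U$ is connected. Choose a smooth projective compactification $W$ of $U$, with simple normal crossing boundary $D$, such that $j$ extends to $\bar\jmath:W\to Y$. The Jacobian divisor $J\sim K_W-\bar\jmath^*K_Y$ is effective and supported on $D$. Let $H$ be a general member of the free linear system $|-2\bar\jmath^*K_Y|$ and put $\Delta=\frac12(D+H)$. Then $(W,\Delta)$ is klt, and
\[
N:=2J+D\sim2(K_W+\Delta)
\]
is effective with support exactly $D$. Writing $\pi:Y\to A$ for the projection and $a=\pi\bar\jmath$, we get $\pi_*M=\bigcup_l a_*\cO_W(lN)$. By Theorem \ref{gen}(3), $\varphi^*\pi_*M$ is globally generated for some isogeny $\varphi:A'\to A$.

If $A_1\subset A$ is affine and open, the direct image of $M|_{A_1\times G/P}$ on $G/P$ is a quasi-coherent $\mathcal D$-module. Theorem \ref{gen}(1) therefore shows that $\pi^*\pi_*M\to M$ is surjective. Hence the pull-back of $M$ to $A'\times G/P$ is globally generated. The first assertion follows for $U\times_AA'$, and then for its quotient $U$ by $\ker\varphi$.

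\emph{Step 3. The fibers.}
Put $\Gamma=A\times G$. Let $T$ be the spectrum of a finite local $k$-algebra, and let $g\in\Gamma(T)$ equal $1$ at the closed point. As $j$ is \'etale, the automorphism $g$ of $T\times Y$ lifts uniquely to an automorphism of $T\times U$ that is the identity over the closed point. This induces an automorphism of $T\times V=\Spec\cO(T\times U)$, compatibly with $q$.

Let $\Phi=q^{-1}(v)$ be the scheme-theoretic fiber containing $\Phi_0$, and let $S$ be its scheme-theoretic image in $Y$. Since $\Phi\to Y$ is finite, $S_0=j(\Phi_0)$ is an irreducible component of $S$. Fix $u\in\Phi_0$, put $y=j(u)$, and consider
\[
Z=\{(g,z)\in\Gamma\times\Phi_0\mid gy=j(z)\}.
\]
The orbit map $\Gamma\to Y$ is smooth with irreducible fibers, so $Z$ is a variety.

Take for $T$ an infinitesimal neighborhood of $(1,u)$ in $Z$, with its tautological point $(g,z)$. Both $gu$ and $z$ lift $gy$, and they agree at the closed point, so $gu=z$. Therefore $gv=q(z)=v$, and $g$ preserves $T\times\Phi$. It follows that the morphism
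\[
\mu:Z\times\Phi_0\to Y,\qquad((g,z),z')\mapsto g\,j(z'),
\]
sends $T\times\Phi_0$ into $S$ for every such $T$. By Krull's intersection theorem, $\mu$ sends the whole variety $Z\times\Phi_0$ into $S$. Its image is irreducible and contains $S_0$, so it equals $S_0$.

Thus the irreducible set $\Sigma=\{g\in\Gamma\mid gy\in S_0\}$ is the stabilizer of $S_0$, and $S_0=\Sigma y$. The group $Q=\Sigma\cap G$ contains the stabilizer of $y$, so it is parabolic. It is normal in the projection of $\Sigma$ to $G$, and hence equal to that projection, because parabolic subgroups are their own normalizers. So $\Sigma=A_0\times Q$ for an abelian subvariety $A_0$, and $S_0$ is standard. Finally, $j^{-1}(S_0)$ is smooth of pure dimension $\dim\Phi_0$. Hence $\Phi_0$ is one of its connected components, and $\Phi_0\to S_0$ is finite \'etale.
\end{proof}

The next statement is local on $Y$ and does not use homogeneity. It is a variant of the strong form of purity which says that the inclusion of the \'etale locus is an affine morphism \cite{dJ20}. As there, we use differential operators.

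\begin{prop}\label{idem}
If $X$ satisfies $S_2$, the functor on $Y$-schemes
\[
T\longmapsto\{\text{open and closed subsets of }X\times_YT\}
\]
is represented by an affine \'etale morphism $j:U\to Y$.
\end{prop}

\begin{proof}
The \'etale sheaf $f_*(\mathbb Z/2)$ is constructible and commutes with base change. So the functor is represented by its espace \'etal\'e, an algebraic space $U$ that is \'etale and of finite type over $Y$ \cite[V.1]{Mil80}. Open and closed subsets correspond to idempotent functions. If $T$ is connected and \'etale over $Y$, then $T$ is integral and $f_*\cO_X\otimes\cO_T$ is torsion free. Two idempotents that agree over a nonempty open subset of $T$ are therefore equal. Hence $U$ is separated. Being also quasi-finite over $Y$, it is a scheme, quasi-affine over $Y$ \cite[II.6]{Knu71}.

To prove that $j$ is affine, replace $Y$ by an affine open subset $\Spec C$ with \'etale coordinates $t_1,\dots,t_n$. Then $U$ is open in $\Spec\cO(U)$, and we must show that it contains every prime $\mathfrak p$ of $\cO(U)$. Choose $0\neq h\in C$ such that $U$ is finite over $\Spec C_h$. Then $\Spec\cO(U)_h\subset U$.

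Since $U$ is \'etale over $\mathbb A^n$, the substitution $t_i\mapsto t_i+s_i$ extends to a Taylor expansion homomorphism $\cO(U)\to\cO(U)[[s_1,\dots,s_n]]$, which is the identity modulo the $s_i$. Reducing coefficients to the residue field $k'$ of $\mathfrak p$, we obtain
\[
\tau:\cO(U)\to\Omega:=k'[[s_1,\dots,s_n]].
\]
The inverse image of the maximal ideal is $\mathfrak p$. Through $\tau$, the ring $\Omega$ is flat over $k[t_1,\dots,t_n]$, being a completion of $k'[t_1,\dots,t_n]$. As $C$ is \'etale over $k[t_1,\dots,t_n]$, it is also flat over $C$.

By the $S_2$ condition, $\cO(X)$ is a reflexive $C$-module, so it is the kernel of a map $C^a\to C^b$. This description commutes with flat base change. The universal idempotent $\varepsilon$ thus lies in $\ker(\cO(U)^a\to\cO(U)^b)$, and
\[
\tau(\varepsilon)\in\ker(\Omega^a\to\Omega^b)=\cO(X)\otimes_C\Omega.
\]
After inverting $h$, the element $\tau(\varepsilon)$ becomes the pull-back of $\varepsilon$ along $\Spec\Omega_h\to\Spec\cO(U)_h\subset U$. Since $\Omega^a$ has no $h$-torsion, $\tau(\varepsilon)$ is itself idempotent. It defines a morphism $\Spec\Omega\to U$. The resulting homomorphism $\cO(U)\to\Omega$ agrees with $\tau$ after inverting $h$, so it equals $\tau$. Hence $\mathfrak p\in U$.
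\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $U$ be as in Proposition \ref{idem}. Its points are the pairs $(y,I)$ with $I\subset f^{-1}(y)$. By \eqref{eq:sum}, the number $\sum_{x\in I}e_f(x)$ is the generic rank near $(y,I)$ of the summand of $j^*f_*\cO_X$ cut out by the universal idempotent. It is therefore locally constant. Let $U_\ell$ be the open and closed subscheme on which it equals $\ell$.

Fix $1\leq\ell\leq d-1$ and apply Proposition \ref{levi} to $U_\ell$. The inclusion $\Phi_0\subset U_\ell$ defines an open and closed subset of $X\times_Y\Phi_0$ that is neither empty nor everything. Hence $\dim\Phi_0\leq\kappa$ by Definition \ref{dfn2}, and $U_\ell$ is $\kappa$-semiaffine.

Let $\mathcal X_\ell\subset X\times_YU_\ell$ be the universal open and closed subscheme. It is finite over $U_\ell$ and \'etale over $X$, and its points are the pairs $(x,I)$ with $x\in I$. Such a point has $e_f(x)\leq\ell$, with equality exactly when $I=\{x\}$. The closed subscheme $\mathcal X_\ell\times_XR_{\ell-1}$ thus maps onto $R_{\ell-1}\setminus R_\ell$ by an \'etale bijection, that is, by an isomorphism. So $R_{\ell-1}\setminus R_\ell$ is finite over $U_\ell$. In particular it is $\kappa$-semiaffine and affine over $Y$.

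For $m\geq2$, let $U^{(m)}$ be the open and closed subscheme of the $m$-fold fiber product of $U$ over $Y$ that parametrizes ordered partitions of $f^{-1}(y)$ into $m$ nonempty parts. It is affine and \'etale over $Y$, and it is $\kappa$-semiaffine by the argument used for $U_\ell$. Its image is $\bigcup_{i\geq m}Y_i$, which is therefore open. So the inverse image of $Y_m$ is closed in $U^{(m)}$. This inverse image is a torsor over $Y_m$ under the symmetric group, and (1) follows on taking the quotient.

We prove (2) by induction on $\ell$, the case $\ell=0$ being trivial. Let $Z'$ be any component of the nonempty set $Z\cap R_{\ell-1}$. Then $\dim Z'\geq\dim Z-\ell+1>\kappa$. A complete subvariety of a $\kappa$-semiaffine scheme has dimension at most $\kappa$, so $Z'$ meets $R_\ell$. Moreover $Z'\setminus R_\ell$ is affine over $Y$, so its inclusion in $Z'$ is an affine morphism. Hence $Z'\cap R_\ell$ either equals $Z'$ or has pure codimension one in $Z'$.
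\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Every covering of $Y$ has $\kappa=0$, so (1) is a case of Theorem \ref{thm2}. For (2), apply Theorem \ref{thm2} to the normalization $\bar X$ and to a subvariety of $\bar X$ mapping onto $Z$, and use $\nu(R_\ell(f\nu))\subset R_\ell(f)$.
\end{proof}

\begin{rem}\label{sharp}
The range in Theorem \ref{thm2}(2) cannot be enlarged. Let $\bar Y=A/A_0\times G/Q$ have dimension $m\geq1$, and let $L$ be very ample on $\bar Y$. In the total space of $L$, take the hypersurface $t^d+a_1t^{d-1}+\dots+a_d=0$ with general $a_i\in H^0(\bar Y,L^i)$. It is smooth and irreducible by Bertini's theorem. Let $f:X\to Y$ be its pull-back to $Y$.

A general fiber of $Y\to\bar Y$ has disconnected inverse image in $X$. If $S'$ is a connected finite \'etale cover of a standard subvariety of larger dimension, then the negative powers of $L$ have no sections on $S'$, so $X\times_YS'$ is connected. Thus $\kappa(f)=n-m$. Having a root of multiplicity at least $m+2$ is a condition of codimension $m+1$ on a monic polynomial, so $R_{m+1}=\emptyset$. Also $R_d=\emptyset$ for every covering.

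Some condition on $X$ is needed in Theorem \ref{thm1}(1). If $n\geq2$ and we glue two points of an unramified fiber, then $R_0\setminus R_1$ loses two points and ceases to be affine.
\end{rem}

\begin{rem}\label{notnef}
Here is a normal local complete intersection over $\mathbb C$ for which $E$ is not nef. It is modeled on an example of Sommese concerning Kodaira vanishing. For $n\geq3$, consider the bundle $\mathbb P(\cO\oplus\cO(1)^{n})$ of rank one quotients over $\mathbb P^1$, with tautological class $\xi$ and fiber class $\eta$. The $n$ natural sections $z_i$ of $\xi-\eta$ vanish on a curve $C$ with $\xi\cdot C=0$ and $\eta\cdot C=1$. Let $X$ be defined by $\sum z_i^{2n}=0$. Its fibers over $\mathbb P^1$ are cones over the Fermat hypersurface, so it is normal. Adjunction gives $K_X\cdot C=(n-2)-2n$. Embed $X$ by $\xi+\eta$ and let $f:X\to\mathbb P^n$ be a general projection. Then $\omega_{X/\mathbb P^n}$ has degree $-1$ on $C$, and it is a quotient of $f^*f_*\omega_{X/\mathbb P^n}=\cO_X\oplus f^*E$.
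\end{rem}

We turn to topology. For the rest of the paper $X$ is normal or a local complete intersection, so that it satisfies $S_2$. It is a familiar principle that affine stratifications bound cohomology \cite{RV04}, and we need the following form of it.

\begin{lem}\label{van}
Let $W$ be finite over $X$, and let $W'$ be the inverse image of $R_\ell$, where $1\leq\ell\leq d-1$. Alternatively, let $W=Y$, $W'=Y_1$ and $\ell=d-1$. If $K\in\pD{n}(W)$ and $\cL$ is a local system on $W$, then
\[
H^i_c(W\setminus W',K\otimes\cL)=0\quad\text{for }i\leq n-\kappa-\ell.
\]
Suppose in addition that $\mathcal H^0(K)=\Lambda$, that $\mathcal H^i(K)=0$ for $i<0$, and that $\ell<n-\kappa$. Then for every covering space $\tilde W\to W$, the inclusion $\tilde W\times_WW'\to\tilde W$ is bijective on connected components.
\end{lem}

\begin{proof}
Theorem \ref{thm2} gives closed subsets $W=W_0\supset\dots\supset W_\ell=W'$ such that each $W_r\setminus W_{r+1}$ is $\kappa$-semiaffine and its inclusion in $W_r$ is affine. By (P3), $K|_{W_r}\in\pD{n-r}$, and this local condition persists after tensoring with $\cL$. By (P2) and (P1),
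\[
H^i_c(W_r\setminus W_{r+1},K\otimes\cL)=0\quad\text{for }i<n-r-\kappa.
\]
As $r\leq\ell-1$, the long exact sequences for compact supports give the first claim.

Under the additional hypotheses, $H^i_c(W\setminus W',\cL)$ injects into $H^i_c(W\setminus W',K\otimes\cL)$ for $i=0,1$, and so it vanishes. Thus $H^0(W,\cL)\cong H^0(W',\cL)$. Now take for $\cL$ the direct image of the constant sheaf on $\tilde W$.
\end{proof}

Put $K_1=\Lambda_X$ if $X$ is a local complete intersection. Otherwise $X$ is normal, and we put $K_1=R\iota_*\Lambda$, where $\iota$ is the inclusion of the smooth locus. By (P3) and (P4) respectively, $K_1\in\pD{n}(X)$. In both cases $K_1$ has no cohomology in negative degrees and $\mathcal H^0(K_1)=\Lambda$. Taking $W=X$ and $K=K_1$ in Lemma \ref{van}, we obtain a Lefschetz theorem.

\begin{cor}\label{lef}
Let $X$ be normal or a local complete intersection, and let $1\leq\ell\leq d-1$. If $\ell<n-\kappa$, then $R_\ell$ is connected and $\pi_1(R_\ell)\to\pi_1(X)$ is surjective. If $X$ is a local complete intersection, then $H^i(X,R_\ell;\Lambda)=0$ for $i\leq n-\kappa-\ell$.
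\end{cor}

Our last result compares $X$ with $Y$.

\begin{cor}\label{barth}
Put $b=n+1-d-\kappa$.
\begin{enumerate}
\item If $X$ is normal or a local complete intersection and $b\geq1$, then $\pi_1(X)\to\pi_1(Y)$ is an isomorphism.
\item If $X$ is a local complete intersection, then $H^i(Y,\Lambda)\to H^i(X,\Lambda)$ is bijective for $i\leq b$ and injective for $i=b+1$.
\item If $X$ is a local complete intersection, $k=\mathbb C$ and $b\geq1$, then $\pi_i(X)\to\pi_i(Y)$ is bijective for $i\leq b$ and surjective for $i=b+1$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $X^{[m]}$ be the $m$-fold fiber product of $X$ over $Y$. Since $Y$ is smooth, it is locally defined in $X^m$ by $(m-1)n$ equations. By (P4) and (P3), the restriction $K_m$ of $K_1^{\boxtimes m}$ to $X^{[m]}$ lies in $\pD{n}$. It has no cohomology in negative degrees, and $\mathcal H^0(K_m)=\Lambda$. By \eqref{eq:sum}, the inverse image of $R_{d-1}$ under the first projection is, as a set, the diagonal copy of $R_{d-1}$. This is connected by Corollary \ref{lef}. Lemma \ref{van} shows that $X^{[m]}$ is connected and that $\pi_1(R_{d-1})\to\pi_1(X^{[m]})$ is surjective. In other words, restriction of covering spaces from $X^{[m]}$ to $R_{d-1}$ is fully faithful.

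Given a covering space $\tilde X\to X$, there is thus a unique isomorphism $p_1^*\tilde X\cong p_2^*\tilde X$ over $X^{[2]}$ that is the identity over $R_{d-1}$. It satisfies the cocycle condition on $X^{[3]}$ and commutes with all morphisms of covering spaces, since both properties can be checked over $R_{d-1}$. Any descent datum is the identity on the diagonal, so this is the only descent datum on $\tilde X$.

Covering spaces satisfy effective descent along $f$. In the \'etale setting this is \cite[IX.4.7]{SGA1}. In the classical topology, each $y\in Y$ has a neighborhood whose inverse image is a disjoint union of neighborhoods of the points of $f^{-1}(y)$, over which $\tilde X$ is trivial and on whose pairwise fiber products the descent datum is constant. The quotient of $\tilde X$ by the descent datum is then the required covering space of $Y$. Hence $f^*$ is an equivalence between the categories of covering spaces, which proves (1).

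(2) Let $\cM$ be the cokernel of the injection of sheaves $\Lambda_Y\to f_*\Lambda_X$. The complex $f_*\Lambda_X[n]$ is perverse, because $X$ is a local complete intersection and $f$ is finite. The perverse sheaf $\Lambda_Y[n]$ is simple, so its nonzero map to $f_*\Lambda_X[n]$ is also injective in the perverse sense. Therefore $\cM[n]$ is perverse. Since $\cM$ vanishes on $Y_1$, Lemma \ref{van} gives
\[
H^i(Y,\cM\otimes\cL)=H^i_c(Y\setminus Y_1,\cM\otimes\cL)=0\quad\text{for }i\leq b
\]
and for every local system $\cL$ on $Y$. So $H^i(Y,\cL)\to H^i(X,f^*\cL)$ is bijective for $i\leq b$ and injective for $i=b+1$.

(3) Replace $Y$ by the mapping cylinder of $f$, so that $(Y,X)$ has the homotopy type of a finite CW pair. The proof of (2) shows that $H^i(Y,X;\cL)=0$ for $i\leq b+1$ and all local systems $\cL$ over any field. By (1), $X$ and $Y$ have the same fundamental group $\pi$, which is finitely generated and abelian.

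Suppose that the first nonzero group $\pi_i(Y,X)$ has $2\leq i\leq b+1$. By the Hurewicz theorem it is the first nonzero homology group of the pair of universal covers. It is thus a finitely generated module over the noetherian ring $\mathbb Z[\pi]$, and it has a simple quotient $\cL$. This quotient is a vector space over a prime field, so we may regard it as a local system. Then
\[
H^i(Y,X;\cL)=\operatorname{Hom}_\pi(\pi_i(Y,X),\cL)\neq0,
\]
a contradiction. Hence $\pi_i(Y,X)=0$ for $i\leq b+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB81}
A.~Beilinson and J.~Bernstein.
\newblock Localisation de $\mathfrak g$-modules.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I}, 292:15--18, 1981.

\bibitem{BBD82}
A.~Beilinson, J.~Bernstein, and P.~Deligne.
\newblock Faisceaux pervers.
\newblock {\em Ast\'erisque}, 100, 1982.

\bibitem{Deb95}
O.~Debarre.
\newblock Th\'eor\`emes de connexit\'e et vari\'et\'es ab\'eliennes.
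\newblock {\em Amer. J. Math.}, 117:787--805, 1995.

\bibitem{dJ20}
A.~J. de~Jong.
\newblock Affineness of the complement of the ramification locus.
\newblock Lecture slides, April 2020.

\bibitem{DF26}
R.~Du and X.~Fang.
\newblock Debarre's ampleness conjecture for rational homogeneous spaces.
\newblock arXiv:2612.41786.

\bibitem{Ein82}
L.~Ein.
\newblock The ramification divisors for branched coverings of $\mathbb P^n_k$.
\newblock {\em Math. Ann.}, 261:483--485, 1982.

\bibitem{FL81}
W.~Fulton and R.~Lazarsfeld.
\newblock Connectivity and its applications in algebraic geometry.
\newblock {\em Lect. Notes in Math.}, 862:26--92, 1981.

\bibitem{GL80}
T.~Gaffney and R.~Lazarsfeld.
\newblock On the ramification of branched coverings of $\mathbb P^n$.
\newblock {\em Invent. Math.}, 59:53--58, 1980.

\bibitem{SGA1}
A.~Grothendieck.
\newblock {\em Rev\^etements \'etales et groupe fondamental (SGA 1)}.
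\newblock Lect. Notes in Math. 224, Springer, 1971.

\bibitem{Haa87}
B.~Haastert.
\newblock \"Uber Differentialoperatoren und $\mathbb D$-Moduln in positiver Charakteristik.
\newblock {\em Manuscripta Math.}, 58:385--415, 1987.

\bibitem{Hir75}
A.~Hirschowitz.
\newblock Le probl\`eme de L\'evi pour les espaces homog\`enes.
\newblock {\em Bull. Soc. Math. France}, 103:191--201, 1975.

\bibitem{Jan03}
J.~C. Jantzen.
\newblock {\em Representations of algebraic groups}.
\newblock Second edition, Amer. Math. Soc., 2003.

\bibitem{KS90}
M.~Kashiwara and P.~Schapira.
\newblock {\em Sheaves on manifolds}.
\newblock Springer, 1990.

\bibitem{KM99}
M.~Kim and L.~Manivel.
\newblock On branched coverings of some homogeneous spaces.
\newblock {\em Topology}, 38:1141--1160, 1999.

\bibitem{Knu71}
D.~Knutson.
\newblock {\em Algebraic spaces}.
\newblock Lect. Notes in Math. 203, Springer, 1971.

\bibitem{Laz80}
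R.~Lazarsfeld.
\newblock A Barth-type theorem for branched coverings of projective space.
\newblock {\em Math. Ann.}, 249:153--162, 1980.

\bibitem{Men21}
F.~Meng.
\newblock Pushforwards of klt pairs under morphisms to abelian varieties.
\newblock {\em Math. Ann.}, 380, 2021. arXiv:2005.13761.

\bibitem{Mil80}
J.~S. Milne.
\newblock {\em \'Etale cohomology}.
\newblock Princeton University Press, 1980.

\bibitem{RV04}
M.~Roth and R.~Vakil.
\newblock The affine stratification number and the moduli space of curves.
\newblock {\em CRM Proc. Lecture Notes}, 38:213--227, 2004.

\bibitem{Sch03}
J.~Sch\"urmann.
\newblock {\em Topology of singular spaces and constructible sheaves}.
\newblock Birkh\"auser, 2003.

\bibitem{Tu13}
Y.-C. Tu.
\newblock Higher ramification loci over homogeneous spaces.
\newblock arXiv:1310.5657, 2013.

\end{thebibliography}

\end{document}
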